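# The phase diagram of sparse exponential random graphs with shared-partner weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exponential random graphs on $n$ vertices in which an edge that lies in $t$ triangles carries a weight $w_n(t)$. This class contains the edge–triangle model, the triangle–diamond model, and the edgewise shared-partner models of network statistics. We determine when such a model can be sparse, and what it then looks like. First, a sparse model with $w_n(t)=n^{g(t)-1+o(1)}$ exists if and only if $g$ satisfies four explicit conditions, and otherwise the average degree grows like a power of $n$. Second, for completely arbitrary weights, uniformly integrable degrees force every local limit to be a Poisson tree of edges, triangles and $4$-cliques. As an application we obtain the phase diagram of the triangle–diamond model proposed by Chakraborty, van der Hofstad and den Hollander, whose critical curve has infinitely many linear pieces. The main tool is a sharp entropy inequality that needs no assumption on the degrees.

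## 1. Introduction and main results

### 1.1. Background and motivation

The Erdős–Rényi random graph $G_{n,\lambda/n}$ has very few triangles, while observed networks tend to be both sparse and clustered. An exponential random graph tries to repair this by tilting the law of $G_{n,\lambda/n}$ with a statistic that favours triangles.

**Triangles.** Chakraborty, van der Hofstad and den Hollander [4] showed that the cheapest way to produce a linear number of triangles is a small near-clique, which is invisible in the local limit (see also Ganguly, Hiesmayr and Nam [9]). They also showed that placing a positive fraction of the vertices in triangles has a logarithmic cost of order $n\log n$. This suggests that a clustered model needs parameters of order $\log n$. In [5] they built a sparse clustered model whose statistic is the number of vertices in triangles. For the classical statistics, namely subgraph counts, they proposed in [4] to reward triangles and penalise diamonds. They suggested that this yields a linear number of triangles on a linear number of vertices, and left the problem open.

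**Shared partners.** A *shared partner* of an edge is a common neighbour of its two ends. Many of the triangle statistics in use are sums over the edges of a function of the number of shared partners. Examples are the triangle count of Frank and Strauss [8], the diamond count, and the statistics of Snijders, Pattison, Robins and Handcock [17] and Hunter and Handcock [13]. This leads to two questions: *Which shared-partner weights give a sparse graph? Which local limits can these graphs have?*

**Earlier work.** Exponential random graphs are well understood in the dense regime (Bhamidi, Bresler and Sly [1], Chatterjee and Diaconis [6]), and for many models with diverging average degree (Cook and Dembo [7]). For bounded average degree, Mukherjee [15] treated statistics of the degree sequence, and the large deviation principle of Bordenave and Caputo [3] covers local limits that are trees.

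Closest to our method is the work of van der Hoorn, Lippner and Mossel [12] on regular graphs with many triangles. They reveal the edges along a uniformly random order of the vertices, in the spirit of Radhakrishnan [18], and observe that an edge with $t$ shared partners fails to close a triangle with probability $2/(t+2)$. Their count is sharp when the degree is $n^{o(1)}$. Our models have no degree constraint, and vertices of polynomial degree turn out to determine most of the phase boundary.

**Organisation of this section.** Section 1.2 introduces the model. Section 1.3 states the phase diagram, Section 1.4 describes the sparse limits, and Section 1.5 treats the triangle–diamond model. Section 1.6 contains a discussion.

### 1.2. Introductory notation

For a graph $G$, let $e(G)$ be its number of edges, $d_v$ the degree of $v$, and $t_e$ the number of shared partners of the edge $e$. Let $Q(e)$ be the set consisting of the two ends and the shared partners of $e$. Given weights $w_n(t)\ge0$, let $G_n$ be the random graph on $[n]$ with law
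$$
\mathbb P(G_n=G)=\frac1{Z_n}\prod_{e\in E(G)}w_n(t_e).\tag{1.1}
$$
The empty graph shows that $Z_n\geq1$. We call $(G_n)$ *uniformly sparse* if its degrees are uniformly integrable, i.e.,
$$
\lim_{D\to\infty}\limsup_{n\to\infty}\mathbb E\big[d_1\mathbf 1_{\{d_1>D\}}\big]=0 .
$$
We say that $G_n$ *converges locally in probability* to a random rooted graph if, for every $R$, the empirical distribution of the rooted $R$-balls of $G_n$ converges in probability to the law of the $R$-ball of the limit (see [11]).

The relation "lie in a common triangle" generates an equivalence relation on the edges of $G$. Its classes, viewed as graphs, are the *clusters* of $G$. An edge has the same shared partners in its cluster as in $G$, and deleting a cluster leaves all other clusters unchanged.

### 1.3. The phase diagram

**Definition 1.1. [Admissible exponents]** A function $g\colon\{0,1,2,\dots\}\to[-\infty,\infty)$ is *admissible* if

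- (A0) $g(0)\le0$;
- (A1) $g(1)\le\frac13$;
- (A2) $g(t)\le\frac12$ for all $t\ge2$;
- (A3) $g(k)+\frac{k}{2h}\,g(h)\le1$ for all $h,k\ge1$.

It is *strictly admissible* if $g(t)+\varepsilon t\mathbf 1_{\{t\ge2\}}$ is admissible for some $\varepsilon>0$.

Strict admissibility allows equality in (A0) and (A1). A function that lies below an admissible function is again admissible.

**Theorem 1.2. [Phase diagram]**

(a) *Suppose that $\sup_tw_n(t)\le n^A$ for some constant $A$, and that*
$$
\gamma(t):=\liminf_{n\to\infty}\frac{\log(nw_n(t))}{\log n}\tag{1.2}
$$
*is not admissible. Then there is a $c>0$ such that $e(G_n)\ge n^{1+c}$ with high probability.*

(b) *There is an absolute constant $\Lambda_0>0$ with the following property. If $g$ is admissible and $w_n(t)\le\Lambda_0n^{g(t)-1}$ for all $t$ and all large $n$, then $(G_n)$ is uniformly sparse.*

(c) *If $g$ is strictly admissible, then (b) holds with $\Lambda_0$ replaced by any constant $\Lambda$. Moreover, for some $c>0$, the expected number of edges and of triangles in clusters other than $K_2$ and $K_3$ is $O(n^{1-c})$.*

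Thus a function $g$ that is bounded above is the exponent of a sparse model exactly when it is admissible. Behind this is the following counting result.

**Theorem 1.3. [Sharp entropy inequality]** *If $g$ is admissible, then for all $n\ge2$ and $m\ge0$,*
$$
\sum_{G\subseteq K_n\colon e(G)=m}\ \prod_{e\in E(G)}n^{g(t_e)-1}\le2^n\,81^m.\tag{1.3}
$$
*If $g$ is not admissible, then there is no constant $C$ such that this sum is at most $C^{n+m}$ for all $n,m$.*

**Remark 1.4. [Structure of the proofs of Theorems 1.2–1.3]**

(a) Inequality (1.3) is proved in Section 2. We encode a graph along a random vertex order that is biased by the degrees. Edges at vertices of degree at least $\sqrt n$ are cheap, and their savings pay for the expensive edges around them.

(b) The necessity of (A1)–(A3) follows from a single construction in Section 3. It produces a superlinear number of edge-disjoint triangles when (A1) fails, a graph with degrees close to $\sqrt n$ when (A2) fails, and a graph with hubs of almost linear degree when (A3) fails.

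### 1.4. Graph structure in the sparse phase

For $x_0,x_1,x_2\ge0$, define the *Poisson clique tree* $\mathrm{CT}(x_0,x_1,x_2)$ as follows. Attach to the root independent Poisson numbers of otherwise disjoint copies of $K_2$, $K_3$ and $K_4$, with means
$$
x_0,\qquad \tfrac12x_1^3,\qquad \tfrac16x_2^6 .
$$
Repeat this independently at every new vertex.

**Theorem 1.5. [All sparse limits]** *Let the weights $w_n(t)\geq 0$ be arbitrary, and suppose that $(G_n)$ is uniformly sparse. Then the sequences*
$$
x_n(0)=nw_n(0),\qquad x_n(1)=n^{2/3}w_n(1),\qquad x_n(2)=n^{1/2}w_n(2)
$$
*are bounded. Along any subsequence on which they converge to $x_0,x_1,x_2$, the graph $G_n$ converges locally in probability to $\mathrm{CT}(x_0,x_1,x_2)$.*

**Corollary 1.6. [Free energy]** *Under the conditions of Theorem 1.2(b) or (c), if $x_n(t)\to x_t$ for $t=0,1,2$, then*
$$
\lim_{n\to\infty}\frac1n\log Z_n=\frac{x_0}2+\frac{x_1^3}6+\frac{x_2^6}{24}.
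$$

**Remark 1.7. [Which cliques occur]** No choice of weights gives a uniformly sparse model whose limit contains a $K_5$, an induced diamond, or an infinite cluster. In the strictly admissible case $x_2=0$, and the limit is the Poisson version of Newman's edge–triangle model [16]. Copies of $K_4$ do occur: apply Theorem 1.2(b) with $g(0)=0$, $g(1)=\frac13$, $g(2)=\frac12$ and $g(t)=-\infty$ for $t\ge3$.

### 1.5. Triangles versus diamonds

Let $T=\frac13\sum_et_e$ be the number of triangles, and $S=\sum_e\binom{t_e}2$ the number of diamonds, i.e., copies of $K_4$ minus an edge. For $\lambda>0$, $\beta_T\ge0$, $\beta_S>0$ and $\theta\in\mathbb R$, consider the law whose density with respect to $G_{n,\lambda/n}$ is proportional to
$$
\exp\big[(\beta_T\log n+\theta)\,T-(\beta_S\log n)\,S\big].\tag{1.4}
$$
For $\theta=0$ this is the model proposed in [4, Section 1.6]. Define
$$
\beta_c(\beta_S)=\min\Big\{1,\ \min_{k\ge1}\Big(\frac2k+(k-1)\beta_S\Big)\Big\}.\tag{1.5}
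$$
This function is continuous, and it equals $1$ exactly when $\beta_S\ge\frac16$.

**Corollary 1.8. [Phase diagram of the triangle–diamond model]**

(a) *If $\beta_T<\beta_c(\beta_S)$, then $T/n\to0$ in probability, and the local limit is the $\mathrm{Poi}(\lambda)$ branching process.*

(b) *If $\beta_T>\beta_c(\beta_S)$, then there is a $c>0$ such that $T\ge n^{1+c}$ with high probability.*

(c) *If $\beta_T=1$ and $\beta_S>\frac16$, then $G_n$ is uniformly sparse and converges locally in probability to $\mathrm{CT}(\lambda,\lambda \mathrm e^{\theta/3},0)$. Moreover, $T/n\to\lambda^3\mathrm e^\theta/6$ in probability, and the fraction of vertices in triangles tends in probability to $1-\exp(-\lambda^3\mathrm e^\theta/2)$.*

The behaviour suggested in [4] therefore fails everywhere off the critical curve, and holds on the half-line in (c). The value $\frac16$ in (c) cannot be lowered, by (b).

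### 1.6. Discussion

**Consequences for modelling.** Shared-partner weights can produce a sparse graph with tunable clustering. However, the infinite-dimensional family (1.1) has only a three-parameter family of uniformly sparse limits, and in none of them does an edge have three shared partners. To obtain larger cliques one needs further terms or constraints. Degree constraints, as in [12], are one possibility. Restrictions of the sample space are also studied by Karwa, Petrović and Bajić [14].

**Extension: The boundary.** Suppose that $g$ is admissible but not strictly admissible, and that the prefactor $\Lambda$ is large. We do not decide whether the model is then uniformly sparse. This applies to the part $\beta_S\le\frac16$ of the critical curve (1.5). Theorem 1.5 identifies the limit whenever the answer is yes.

**Extension: General local limits.** The authors of [4] ask for the probability, on the scale $n\log n$, of an arbitrary local limit with cycles. We do not settle this. The number $2/(t+2)$ is the effective resistance between the ends of an edge that lies in $t$ triangles and in no other cycle. It would be interesting to know whether resistances govern the general problem.

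**Outline.** Sections 2–3 prove Theorem 1.3 and Theorem 1.2(a). Section 4 proves Theorem 1.5. Section 5 proves Theorem 1.2(b)–(c) and Corollary 1.6, and Section 6 proves Corollary 1.8.

## 2. Upper bound on the number of graphs with given shared partners

In this section we prove (1.3). Throughout, $g$ is admissible and $b(t):=1-g(t)$.

### 2.1. Encoding a graph along a vertex order

For a non-isolated vertex $v$, put $\delta_v=\log d_v/\log n\in[0,1)$. Given an order $\pi$ of the vertices, call a shared partner of $e=uv$ a *witness* of $e$ if it precedes both $u$ and $v$. Call $e$ *free* if it has no witness. Define the *costs*
$$
c_\pi(e)=\min\big(\{1-\delta_u,\,1-\delta_v\}\cup\{\delta_z\colon z\text{ is a witness of }e\}\big),\qquad c(G)=\min_\pi\sum_ec_\pi(e).
$$

**Lemma 2.1. [Encoding lemma]** *For all $n\ge2$ and $m\ge0$,*
$$
\sum_{G\subseteq K_n\colon e(G)=m}n^{-c(G)}\le2^n\,81^m .
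$$

*Proof.* There are at most $2^{n+2m}$ degree sequences with sum $2m$. Fix one of them. For each graph $G$ with this degree sequence, choose an optimal order $\pi$, and assign every edge to an end or a witness that attains its cost.

Let $A_u\subseteq[n]$ be the set of $v$ such that $uv$ is assigned to its end $u$. Let $B_z$ be the set of pairs $\{i,j\}\subseteq[d_z]$ such that the edge between the $i$-th and $j$-th smallest neighbours of $z$ is assigned to the witness $z$. Then
$$
n^{-c(G)}=\prod_{v\colon d_v\ge1}(d_v/n)^{|A_v|}\,d_v^{-|B_v|}.
$$

The sets $(A_v,B_v)$ determine $G$, even without knowledge of $\pi$. Indeed, start from the edges listed in the sets $A_v$. Whenever all $d_z$ edges at a vertex $z$ are known, add the edges listed in $B_z$. Each edge at $v$ is either known from the start or assigned to a vertex that precedes $v$. By induction along $\pi$, every edge is found.

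Summing over all possible sets $A_v$ and $B_v$, we bound the contribution of the degree sequence by
$$
\prod_{v\colon d_v\ge1}(1+d_v/n)^n\,(1+1/d_v)^{\binom{d_v}2}\le\prod_v\mathrm e^{3d_v/2}=\mathrm e^{3m}.
$$
The claim follows because $4\mathrm e^3<81$. ∎

### 2.2. A degree-biased order

Together with Lemma 2.1, the next lemma proves (1.3).

**Lemma 2.2. [Cost of a graph]** *Every graph $G\subseteq K_n$ satisfies $c(G)\le\sum_eb(t_e)$.*

*Proof.* We may assume that all $b(t_e)$ are finite. Put $a=\max\{0,\sup_{h\ge1}g(h)/h\}$. Admissibility gives, for all $t\ge0$,
$$
b(t)\ge\tfrac12,\qquad b(t)\ge1-at,\qquad b(t)\ge\tfrac12at.\tag{2.1}
$$
The first two inequalities imply
$$
b(t)-\tfrac12\ge y(1-2at)\qquad\text{for all }y\in[0,\tfrac12].\tag{2.2}
$$

Call a non-isolated vertex $v$ *heavy* if $\delta_v\ge\frac12$, and *light* otherwise. Put $y_v=|\delta_v-\frac12|\le\frac12$. Place the heavy vertices first, in any order. Then order the light vertices by independent exponential clocks, where the clock of $v$ has rate $1/y_v$. We bound the expected total cost.

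**Edges with a heavy end.** Let $e$ have a heavy end $z$. Then $c_\pi(e)\le\frac12-y_z$. By (2.1),
$$
b(t_e)-\tfrac12+y_z\ \ge\ 2y_z\big(b(t_e)-\tfrac12\big)+y_z\ =\ 2y_zb(t_e)\ \ge\ at_ey_z .
$$
Hence
$$
c_\pi(e)\le b(t_e)-at_ey_z.\tag{2.3}
$$

**Edges with two light ends.** Let $e=uv$ have $j$ heavy and $\ell$ light shared partners. Let $Y_e$ be the sum of $y_z$ over the heavy ones. We claim that
$$
\mathbb E\,c_\pi(e)\le b(t_e)+2aY_e.\tag{2.4}
$$

Let $y$ be the smallest value of $y_z$ among the heavy shared partners, with $y=\frac12$ if $j=0$. Then $Y_e\ge jy$. Let $R$ be the sum of $1/y_x$ over the light vertices $x\in Q(e)$. Such a vertex $x$ is the first of them with probability $1/(y_xR)$.

If this first vertex $x$ is a shared partner, then it is a witness, and $c_\pi(e)\le\frac12-y_x$. If $x\in\{u,v\}$, then $c_\pi(e)\le\frac12+\min\{y_x,y\}$, because all heavy shared partners are witnesses. Therefore
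$$
\mathbb E\,c_\pi(e)-\frac12\ \le\ \frac{\min\{1,y/y_u\}+\min\{1,y/y_v\}-\ell}{R}\ =:\ \Delta .
$$
It suffices to show that $\Delta\le b(j+\ell)-\frac12+2ajy$. There are four cases.

- If $\ell\ge2$, then $\Delta\le0$, and we use $b\geq\frac12$.
- If $\ell=0$, then $\Delta\le y$, and we use (2.2) with $t=j$.
- If $\ell=1$ and $j=0$, then $\Delta\le1/R\le\frac16\le b(1)-\frac12$, by (A1).
- If $\ell=1$ and $j\ge1$, then the numerator is at most $\min\{y/y_u,y/y_v\}\le yR/2$, so that $\Delta\le y/2$. When $a\ge\frac14$, we have $2ajy\ge y/2$. When $a<\frac14$, (2.2) gives $b(j+1)-\frac12+2ajy\ge y-2ay\ge y/2$.

This proves (2.4).

**Summation.** A triangle with one heavy vertex $z$ and two light vertices contributes $y_z$ to $\sum_eY_e$, and contains two edges from $z$ to light vertices. Hence
$$
2\sum_{e\text{ with light ends}}Y_e\ \le\sum_{\substack{zu\in E(G)\\ z\text{ heavy},\ u\text{ light}}}t_{zu}\,y_z .
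$$
Adding (2.3) and (2.4) over all edges, we get $\mathbb E\sum_ec_\pi(e)\le\sum_eb(t_e)$. Some order therefore has total cost at most $\sum_eb(t_e)$. ∎

### 2.3. Connected graphs

For connected graphs the factor $2^n$ in (1.3) can be replaced by $n$.

**Proposition 2.3. [Bound for connected graphs]** *There is an absolute constant $C_0$ such that, for all $n\ge2$ and $m\ge1$,*
$$
\sum_{H}\prod_{e\in E(H)}n^{-b(t_e)}\le nC_0^m,
$$
*where the sum runs over the connected subgraphs $H$ of $K_n$ with $m$ edges.*

*Proof.* Put $N=m+1$. If $n\le N$, then the claim follows from (1.3). Assume that $n>N$, and let $H$ have $v\le N$ vertices.

In any order, the free edges of $H$ connect all its vertices. This follows by induction on the position of the first end of an edge, since a non-free edge can be replaced by the two edges to its witness. In a uniformly random order, $e$ is free with probability $2/(t_e+2)\le b(t_e)$. Hence $v\le1+B$, where $B=\sum_eb(t_e)$.

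The number of copies of $H$ in $K_n$ is at most $(\mathrm en/N)^v$ times the number of copies in $K_N$, because $N(N-1)\cdots(N-v+1)\ge(N/\mathrm e)^v$. Moreover,
$$
(\mathrm en/N)^v\,n^{-B}\le\mathrm e^N\,(n/N)\,N^{-B}.
$$
Applying (1.3) to $K_N$, we bound the sum by $n(2\mathrm e)^{m+1}81^m$. ∎

## 3. Lower bound on the partition function

In this section we show that each of (A0)–(A3) is necessary.

**Proposition 3.1. [Superlinear free energy]** *Suppose that the function $\gamma$ in (1.2) takes values in $[-\infty,\infty)$ and is not admissible. Then there is a $c>0$ such that $\log Z_n\ge n^{1+c}$ for $n$ large enough. The same holds along any subsequence of values of $n$.*

Since other weights may vanish, we need many graphs in which the numbers $t_e$ take exactly the prescribed values.

**Lemma 3.2. [Graphs with two types of edges]** *Fix integers $h,k\ge1$ and reals $\sigma,\nu\in(0,1)$ with $2\sigma+\nu<2$. Put*
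$$
\kappa=h\sigma+\frac{2h}k(1-\sigma)-(h-1)(2-\sigma-\nu).
$$
*There is an $M=\Theta(n^{\sigma+\nu})$ such that at least $n^{(\kappa-o(1))M}$ graphs on $[n]$ consist of $M$ edges with $t_e=h$ and $2hM/k$ further edges with $t_e=k$.*

*Proof.* Put $s=\lfloor n^\sigma\rfloor$, $N=\lfloor n^\nu\rfloor$, $q=\lfloor n/3\rfloor$ and $M=ksN$. Fix disjoint sets $U,V\subseteq[n]$ of size $q$.

A *tile* is a $k$-regular bipartite graph with $s$ vertices in $U$ and $s$ vertices in $V$. A *tiling* is a sequence of $N$ tiles such that no edge of a tile has both ends in another tile. The union of a tiling has $M$ edges, and each tile is an induced subgraph of this union.

**Step 1: Counting tilings.** Choose $s$-sets $U_i\subseteq U$ and $V_i\subseteq V$, $i\in[N]$, independently and uniformly. By the Chernoff bound, the following hold with high probability:

- every vertex lies in at most $2Ns/q+\log^2n$ of these sets;
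- any two of these sets share at most $2s^2/q+\log^2n$ vertices.

The product of the two bounds is $o(s)$, because $2\sigma+\nu<2$ and $\sigma,\nu\in(0,1)$. Hence the pairs in $U_i\times V_i$ that lie in no other $U_j\times V_j$ form a bipartite graph of minimum degree $s-o(s)$.

We choose $k$ disjoint perfect matchings in this graph, one after the other. A bipartite graph with sides of size $s$ and minimum degree $r\ge s/2$ has a perfect matching, and then it has at least $r!$ of them by a theorem of M. Hall [10]. Each tile arises in at most $k^{ks}$ ways. So there are at least $s^{(1-o(1))ks}$ choices for each tile, and the number $\mathcal N$ of tilings satisfies
$$
\mathcal N\ge\frac12\binom qs^{2N}s^{(1-o(1))ksN}\ge n^{(\sigma+\frac2k(1-\sigma)-o(1))M}.
$$

**Step 2: Tilings with a common union.** The number of possible unions is at most
$$
\mathcal U=\binom{q^2}M\le n^{(2-\sigma-\nu+o(1))M}.
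$$
By Jensen's inequality, the number of $h$-tuples of tilings with a common union is at least $\mathcal N^h/\mathcal U^{h-1}\ge n^{(\kappa-o(1))M}$.

**Step 3: Adding apexes.** Reserve $hN$ vertices outside $U\cup V$, one for each position of a tile in an $h$-tuple. Given an $h$-tuple with common union $\Gamma$, take $\Gamma$ and join each reserved vertex to all vertices of its tile. The resulting graph determines the $h$-tuple.

An edge of $\Gamma$ has exactly one shared partner for each of the $h$ tilings, and no others since $\Gamma$ is bipartite. Each of the $2shN=2hM/k$ new edges has exactly $k$ shared partners, because the tiles are induced and $k$-regular. ∎

*Proof of Proposition 3.1.* If (A0) fails, then the subgraphs of a fixed balanced complete bipartite graph give $Z_n\ge(1+w_n(0))^{\lfloor n^2/4\rfloor}$, which suffices. In the other cases, Lemma 3.2 gives
$$
\frac{\log Z_n}{M\log n}\ge\kappa-(1-\gamma(h))-\frac{2h}k(1-\gamma(k))-o(1).\tag{3.1}
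$$
It remains to choose parameters with $\sigma+\nu>1$ for which the right-hand side has a positive limit.

If (A1) fails, take $h=k=1$, $\sigma$ small and $\nu=1-\sigma/2$. The limit is $3\gamma(1)-1-\sigma>0$.

Otherwise take $\sigma\in(\frac12,1)$ and $\nu=2-2\sigma-\varepsilon$, with $\varepsilon\in(0,1-\sigma)$ small. Then $\sigma+\nu>1$ and
$$
\kappa=\sigma+\frac{2h}k(1-\sigma)-(h-1)\varepsilon .
$$
If (A2) fails at $t$, take $h=k=t$ and $\sigma$ close to $\frac12$. The limit is then close to $3\gamma(t)-\frac32>0$. If (A3) fails at $(h,k)$, take $\sigma$ close to $1$. The limit is then close to $\gamma(h)-\frac{2h}k(1-\gamma(k))>0$. ∎

*Proof of Theorem 1.2(a) and of the converse in Theorem 1.3.* Let $c$ be as in Proposition 3.1. If $\sup_tw_n(t)\le n^A$, then the graphs with at most $n^{1+c/2}$ edges have total weight $\exp(O(n^{1+c/2}\log n))=o(Z_n)$. This proves Theorem 1.2(a).

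If the sum in (1.3) were at most $C^{n+m}$, then the weights $w_n(t)=n^{g(t)-1}/(2C)$ would give $Z_n\le2C^n$. By Proposition 3.1, this is impossible unless $g$ is admissible. ∎

## 4. Structure of uniformly sparse models

In this section we prove Theorem 1.5. Assume that $(G_n)$ is uniformly sparse, and put $X(D)=\sum_vd_v\mathbf 1_{\{d_v>D\}}$. Then $\limsup_n\mathbb EX(D)/n\to0$ as $D\to\infty$. In particular, $\mathbb E\,e(G_n)\le Bn$ for some constant $B$. We use three consequences.

- **(U1)** A vertex set $A$ has at most $D|A|+X(D)$ neighbours. Hence, for every fixed $R$, a random set of size $o_{\mathbb P}(n)$ has an $R$-neighbourhood of size $o_{\mathbb P}(n)$.
- **(U2)** Call a vertex *$D$-regular* if it and all its neighbours have degree at most $D$. At most $2X(D)$ vertices are not $D$-regular. A $D$-regular vertex has at most $D^2$ other vertices within distance $2$.
- **(U3)** Call an edge $e$ *$D$-regular* if all vertices of $Q(e)$ have degree at most $D$. For any $D'\le D$, at most $X(D')+D'X(D)$ edges are not $D$-regular. Hence the expected number of such edges, divided by $n$, tends to zero as $n\to\infty$ followed by $D\to\infty$.

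### 4.1. Bounds on the weights

Call a vertex set *vacant* if its vertices are pairwise at distance at least $3$. For an $r$-set $C$, adding the clique on $C$ is a bijection from the graphs in which $C$ is vacant to the graphs in which this clique is a cluster. It does not change $t_e$ for any other edge. Therefore
$$
\mathbb E[\#\text{clusters isomorphic to }K_r]=w_n(r-2)^{\binom r2}\ \mathbb E[\#\text{vacant }r\text{-sets}].\tag{4.1}
$$

**Lemma 4.1. [Uniform sparsity bounds the weights]** *There are constants $\delta>0$ and $\Lambda\ge1$ such that the following hold for $n$ large enough.*

(a) *$w_n(t)\le\Lambda n^{-2/(t+2)}$ whenever $t+2\le\delta n$.*

(b) *With high probability, all edges of $G_n$ satisfy $w_n(t_e)\le\Lambda$.*

(c) *$w_n(t)\le n^{-9/20}$, for each fixed $t\ge3$.*

*Proof.* (a) Choose $D$ such that $2\mathbb EX(D)\le n/4$ for large $n$. With probability at least $\frac12$, at least $n/2$ vertices are $D$-regular. By (U2), a greedy choice then gives a vacant set of size at least $\delta n$, where $\delta=1/(2D^2+2)$. For $2\le r\le\delta n$, (4.1) yields
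$$
w_n(r-2)^{\binom r2}\cdot\tfrac12(\delta n/r)^r\le Bn .
$$
Thus $w_n(r-2)\le(2B)^{1/\binom r2}(r/\delta)^{2/(r-1)}\,n^{-2/r}$, and the prefactor is bounded in $r$.

(b) For every fixed $D$ and large $n$, the probability that some degree is at least $\delta n-1$ is at most $\mathbb EX(D)/(\delta n-1)$. So this probability tends to zero. If there is no such degree, then all edges have $t_e+2\le\delta n$, and (a) applies.

(c) With probability at least $\frac12$, the graph has at most $4Bn$ edges, all of weight at most $\Lambda$. Such graphs have total weight $\exp(O(n\log n))$, so $\log Z_n=O(n\log n)$. If $w_n(t)>n^{-9/20}$ along a subsequence, then (A2) fails along it. This contradicts Proposition 3.1. ∎

Part (a) shows that $x_n(0)$, $x_n(1)$ and $x_n(2)$ are bounded.

### 4.2. Almost all clusters are small cliques

Call an edge *bad* if it has at least three shared partners, or exactly two shared partners that are not adjacent.

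**Lemma 4.2. [Few bad edges]** *The number of bad edges of $G_n$ is $o_{\mathbb P}(n)$.*

*Proof.* Fix $\varepsilon>0$. By (U3), we can choose $D_1$ such that, with probability at least $1-\varepsilon$, all but $\varepsilon n$ edges are $D_1$-regular. Put $\eta=\varepsilon/(100D_1^2)$. Choose $D\ge D_1$ and $B'$ such that, for large $n$, the following hold with probability at least $1-\varepsilon$:

- all but $\eta n$ edges are $D$-regular;
- $e(G_n)\le B'n$;
- all edges have weight at most $\Lambda$.

Let $\mathcal E$ be the set of graphs that have these three properties and at least $\varepsilon n$ bad $D_1$-regular edges. It suffices to show that $\mathbb P(G_n\in\mathcal E)\to0$.

Take $G\in\mathcal E$. Let $m_2$ and $m_3$ be the numbers of bad $D_1$-regular edges with $t_e=2$ and $t_e\ge3$, respectively. Let $\Sigma$ be the sum of $2/(t_e+2)$ over the $D$-regular edges. Since $\frac9{20}=\frac25+\frac1{20}$, Lemma 4.1 gives
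$$
\prod_ew_n(t_e)\le\Lambda^{B'n}\,n^{-\Sigma-m_3/20}.\tag{4.2}
$$
Let $G'$ be the graph on $[n]$ formed by the edges of $G$ whose ends both have degree at most $D$. A $D$-regular edge has the same shared partners in $G'$ as in $G$. We bound $c(G')$ with the help of a negatively correlated order.

A vertex of degree at most $D_1$ is a shared partner of at most $\binom{D_1}2$ edges. So among the $m_2$ edges we can greedily select at least $m_2/D_1^2$ whose pairs of shared partners are pairwise disjoint. Give the vertices uniform labels $\xi_v\in[0,1]$. These are independent, except that $\xi_{z'}=1-\xi_z$ for each selected pair $\{z,z'\}$. Order the vertices by their labels.

The two vertices of a selected pair are not adjacent. Hence, if both lie in $Q(e)$, then both are shared partners of $e$. Both labels exceed $s$ with probability $(1-2s)_+\le(1-s)^2$. Therefore a $D$-regular edge $e$ is free in $G'$ with probability at most
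$$
\int_0^12(1-s)\,(1-s)^{t_e}\,\mathrm ds=\frac2{t_e+2}.
$$
For a selected edge the probability is $\int_0^{1/2}2(1-s)(1-2s)\,\mathrm ds=\frac12-\frac1{12}$.

A free edge costs at most $1$, and any other edge of $G'$ costs at most $\log D/\log n$. Consequently,
$$
c(G')\le\Sigma+\eta n-\frac{m_2}{12D_1^2}+B'n\,\frac{\log D}{\log n}.
$$
Inserting this into (4.2), and using $m_2+m_3\ge\varepsilon n$, we obtain
$$
\prod_ew_n(t_e)\le(\Lambda D)^{B'n}\,n^{-c(G')+\eta n-\varepsilon n/(20D_1^2)}.
$$
Given $G'$, the remaining edges of $G$, of which there are at most $\eta n$, can be chosen in at most $n^{2\eta n}$ ways. Summing over $G'$ by Lemma 2.1, and using $Z_n\ge1$, we arrive at
$$
\mathbb P(G_n\in\mathcal E)\le\mathrm e^{O(n)}\,n^{(3\eta-\varepsilon/(20D_1^2))n}=\mathrm e^{O(n)}\,n^{-2\eta n}\to0.
$$
∎

### 4.3. The local limit

*Proof of Theorem 1.5.* Let $G_n^\circ$ be the union of the clusters of $G_n$ that are isomorphic to $K_2$, $K_3$ or $K_4$. We first show that if an edge $e$ is not in $G_n^\circ$, then $Q(e)$ spans a bad edge. This is clear when $e$ is bad. Otherwise there are two cases.

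- Suppose that $t_e=2$, so that $Q(e)$ spans a $K_4$. This $K_4$ is not a cluster, so one of its edges has a third shared partner.
- Suppose that $t_e=1$, so that $Q(e)$ spans a triangle. This triangle is not a cluster, so one of its edges $f$ has $t_f\ge2$. If $f$ were not bad, then $e$ would lie in the $K_4$ on $Q(f)$, contradicting $t_e=1$.

By Lemma 4.2 and (U1), for every $R$, the $R$-balls in $G_n$ and in $G_n^\circ$ agree for all but $o_{\mathbb P}(n)$ vertices.

Now pass to a subsequence on which $x_n(t)\to x_t$ for $t=0,1,2$. For $r\in\{2,3,4\}$, put
$$
\mu_r=w_n(r-2)^{\binom r2}=x_n(r-2)^{\binom r2}\,n^{1-r}.
$$
For a set $C$ of size $r$, let $I_C$ be the indicator that the clique on $C$ is a cluster. Deleting this cluster is an injective map that divides the weight by $\mu_r$ and changes no other indicator. Hence, given all other indicators, $I_C=1$ has probability at most $\mu_r/(1+\mu_r)$. Revealing the indicators one at a time, we can couple them with independent indicators $J_C\ge I_C$ of mean $\mu_r/(1+\mu_r)$.

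By (U2), the expected fraction of vacant $r$-sets tends to $1$. So (4.1) gives
$$
\sum_{|C|=r}\mathbb EI_C=(1-o(1))\binom nr\mu_r,\qquad\text{and hence}\qquad\sum_{|C|=r}\mathbb E(J_C-I_C)=o(n).\tag{4.3}
$$

Let $G_n^*$ be the union of the cliques with $J_C=1$. In this graph the numbers of selected $2$-, $3$- and $4$-sets at a vertex are asymptotically independent Poisson variables, with means $x_0$, $x_1^3/2$ and $x_2^6/6$. It is standard that such a union of independent cliques converges locally in probability to the corresponding branching process of cliques, here $\mathrm{CT}(x_0,x_1,x_2)$; see [2, 11].

The degrees of $G_n^*$ have bounded second moments, so (U1) applies to it. By (4.3), $G_n^\circ$ is obtained from $G_n^*$ by deleting $o_{\mathbb P}(n)$ edges. Thus $G_n^*$, $G_n^\circ$ and $G_n$ have the same local limit. ∎

## 5. The sparse phase: Proof of Theorem 1.2(b)–(c) and Corollary 1.6

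Let $\mathcal H$ be the set of subgraphs of $K_n$ that consist of a single cluster. For $H\in\mathcal H$, put $\mu(H)=\prod_{e\in E(H)}w_n(t_e)$. Deleting clusters is injective and leaves the other weights unchanged. Hence, for distinct $H,H'\in\mathcal H$,
$$
\mathbb P(H\text{ is a cluster of }G_n)\le\mu(H),\qquad\mathbb P(H,H'\text{ are clusters of }G_n)\le\mu(H)\mu(H').\tag{5.1}
$$

**Lemma 5.1. [Criterion for uniform sparsity]** *If $\sum_{H\in\mathcal H}e(H)^2\mu(H)=O(n)$, then $(G_n)$ is uniformly sparse.*

*Proof.* Let $d_H(v)$ be the degree of $v$ in $H$. By (5.1),
$$
\mathbb E[d_1^2]\le\sum_H\mu(H)d_H(1)^2+\Big(\sum_H\mu(H)d_H(1)\Big)^2 .
$$
By symmetry in the vertices, each of the two sums is at most $n^{-1}\sum_H\mu(H)(2e(H))^2=O(1)$. ∎

*Proof of Theorem 1.2(b).* Clusters are connected. By Proposition 2.3, those with $m$ edges have total weight at most $n(C_0\Lambda_0)^m$. Take $\Lambda_0=1/(2C_0)$ and apply Lemma 5.1. ∎

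*Proof of Theorem 1.2(c).* By (A0) and (A1), the copies of $K_2$ and $K_3$ have total weight $O(n)$. Let $H$ be any other cluster, with $m$ edges. Every edge of $H$ lies in a triangle, and every triangle of $H$ has an edge with $t_e\ge2$. Therefore
$$
m\le3\sum_et_e\mathbf 1_{\{t_e\ge2\}} .
$$
Apply Proposition 2.3 to the admissible function $g(t)+\varepsilon t\mathbf 1_{\{t\ge2\}}$. It shows that these clusters with $m$ edges have total weight at most $n(C_0\Lambda n^{-\varepsilon/3})^m$. Summing over $m$, we get
$$
\sum_{H\in\mathcal H\colon H\not\simeq K_2,K_3}e(H)^2\mu(H)=O(n^{1-\varepsilon/3}).
$$
Uniform sparsity follows from Lemma 5.1. The last assertion follows from (5.1), since $H$ has at most $e(H)^2$ triangles. ∎

*Proof of Corollary 1.6.* For $z\in(0,1]$, let $\mathbb E_z$ refer to the weights $zw_n$, which satisfy the same conditions. The partition function tends to $1$ as $z\downarrow0$, so
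$$
\log Z_n=\int_0^1\mathbb E_z[e(G_n)]\,\frac{\mathrm dz}z .
$$
By (5.1), the integrand is at most $\sum_He(H)\mu(H)=O(n)$. By Theorem 1.5 and uniform integrability,
$$
\frac1n\mathbb E_z[e(G_n)]\to\frac12\Big(zx_0+z^3x_1^3+\frac12z^6x_2^6\Big).
$$
The claim follows by dominated convergence. ∎

## 6. Phase transition in the triangle–diamond model: Proof of Corollary 1.8

The law (1.4) is of the form (1.1), with
$$
w_n(t)=\frac{\lambda}{n-\lambda}\,\mathrm e^{\theta t/3}\,n^{g(t)},\qquad g(t)=g_{\beta_T,\beta_S}(t)=\frac{\beta_Tt}3-\beta_S\binom t2 .
$$

**Lemma 6.1. [The critical curve]** *The function $g_{\beta_T,\beta_S}$ is admissible if and only if $\beta_T\le\beta_c(\beta_S)$.*

*Proof.* Condition (A0) always holds, and (A1) says that $\beta_T\le1$. The ratio $g(h)/h$ is largest at $h=1$, so (A3) says that
$$
\beta_T\le\frac2k+(k-1)\beta_S\qquad\text{for all }k\ge1.\tag{6.1}
$$
It remains to deduce (A2), which reads
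$$
\beta_T\le\frac3{2t}+\frac32(t-1)\beta_S\qquad\text{for all }t\ge2 .
$$

- For $t=2$, average the inequality $\beta_T\le1$ and (6.1) with $k=4$.
- For odd $t\ge3$, use (6.1) with $k=(3t-1)/2$, and note that $\frac4{3t-1}\le\frac3{2t}$.
- For even $t\ge4$, average (6.1) over $k=(3t-2)/2$ and $k=3t/2$, and note that $\frac2{3t-2}+\frac2{3t}\le\frac3{2t}$. ∎

*Proof of Corollary 1.8.* In case (b), Lemma 6.1 and Proposition 3.1 give $\log Z_n\ge n^{1+c}$. The graphs with $T\le n^{1+c/2}$ have total weight at most
$$
(1+w_n(0))^{\binom n2}\exp\big(O(n^{1+c/2}\log n)\big)=o(Z_n).
$$
This proves (b).

In cases (a) and (c) there is a $\beta'\in(0,\beta_S)$ with $\beta_T\le\beta_c(\beta')$. Fix $\beta''\in(\beta',\beta_S)$. Since $\binom t2\ge t/2$ for $t\ge2$, Lemma 6.1 shows that $g_{\beta_T,\beta''}$ is strictly admissible. The factor $\mathrm e^{\theta t/3}n^{-(\beta_S-\beta'')\binom t2}$ is bounded uniformly in $t$ and $n\geq2$. So Theorem 1.2(c) applies, and $(G_n)$ is uniformly sparse.

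We have $x_0=\lambda$ and $x_2=0$. Further, $x_1=0$ in case (a) and $x_1=\lambda\mathrm e^{\theta/3}$ in case (c). Theorem 1.5 gives the local limit, and hence the fraction of vertices in triangles. By (4.3) and the law of large numbers for the indicators $J_C$, the number of clusters isomorphic to $K_3$ is $nx_1^3/6+o_{\mathbb P}(n)$. By Theorem 1.2(c), the other clusters contain $o_{\mathbb P}(n)$ triangles. This proves (a) and (c). ∎
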